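# On the complexity of minimal inference over finite domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimal inference asks whether a clause holds in all minimal solutions of a set of constraints. For every Boolean constraint language this problem is in $\mathsf P$, $\mathsf{coNP}$-complete or $\Pi_2^p$-complete, and the same trichotomy is known for conservative languages over larger domains. We show that arbitrary finite domains admit no such classification. A single ternary relation on four elements already gives a $\mathsf{coDP}$-complete problem. More generally, finite languages realize, up to polynomial-time equivalence, a large family of padded satisfiability problems. Hence, unless $\mathsf P=\mathsf{NP}$, there are infinitely many degrees between $\mathsf P$ and $\mathsf{coNP}$, and tractability of a given language is undecidable. Corresponding results hold between $\mathsf{P^{NP}}$ and $\Pi_2^p$.

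## I. Introduction

This paper concerns the cost of reasoning from the minimal solutions of a constraint satisfaction problem (CSP) over a finite ordered domain. This task, called *minimal inference*, is the many-valued form of propositional circumscription [11]. Some variables are minimized, some are kept fixed, and the others vary freely.

Over the Boolean domain the problem is $\Pi_2^p$-complete [6], and its restrictions to fixed constraint languages are fully understood. Kirousis and Kolaitis [9] separated the $\Pi_2^p$-complete languages from those in $\mathsf{coNP}$. Durand, Hermann and Nordh [4] proved a trichotomy between $\mathsf P$, $\mathsf{coNP}$-complete and $\Pi_2^p$-complete for all four standard variants of the problem.

For larger domains only parts of the picture are known. Nordh and Jonsson [12] obtained a dichotomy for three elements. Wrona gave further partial classifications [15], and proved the trichotomy for conservative languages (those containing all unary relations) with a linear order supplied in the input [16]. To our knowledge the classification of all finite languages has remained open, even though the CSP itself now has a dichotomy [3], [17].

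*Our contribution.* We answer the classification question negatively. First, we exhibit one ternary relation on four elements whose minimal inference problem is $\mathsf{coDP}$-complete. So the trichotomy fails unless the polynomial hierarchy collapses.

Second, we show that adding further classes cannot repair it. For the running time $t$ of any linear-space machine, we construct a finite language whose problem is equivalent to circuit satisfiability with $k$ inputs, padded to length $t(k)$. A second language does the same for $\exists\forall$-satisfiability.

Third, we deduce that infinitely many degrees occur and that the complexity of a given language is undecidable. At the first level this only assumes $\mathsf P\ne\mathsf{NP}$.

*Related work.* Feder and Vardi [7] simulate machines on grids to show that monotone monadic SNP with inequality has no dichotomy. Bozzelli and Pearce [2] use a minimality test to expose errors in a tiling by marking positions. We use both techniques, except that our marks are placed by the candidate solution and not by a smaller one. The additional obstacle here is that the query can prescribe the value of any variable, and so can forbid the marks. Our diagonalization is Ladner's [10], applied to a parameter as in [8]; the intermediate problems of [8] need infinite languages or domains. For quantified CSPs, Zhuk and Martin [18] found a $\mathsf{DP}$-complete language on four elements.

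## II. Minimal inference

*Instances and minimal solutions.* Let $(D,\le)$ be a finite partially ordered set. A *language* $\Gamma$ is a finite set of relations on $D$. An *instance* consists of variables, constraints over $\Gamma$, and a partition of the variables into *minimized* ($P$), *varying* ($Z$) and *fixed* ($Q$) ones.

A solution $\beta$ is *below* a solution $\alpha$ if they agree on $Q$, $\beta(x)\le\alpha(x)$ for all $x\in P$, and they differ somewhere on $P$. A solution is *minimal* if no solution is below it.

*The decision problems.* Minimal inference asks whether a clause $x_1\ne d_1\vee\dots\vee x_m\neq d_m$ holds in all minimal solutions. We work with its complement $\mathrm{Ext}(\Gamma,\le)$: given an instance and a partial assignment $\sigma$, does some minimal solution extend $\sigma$? The variables in the domain of $\sigma$ are *queried*. The four *variants* arise by requiring, or not, that $Z=\emptyset$ and that $Q=\emptyset$.

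We also use *mixed* instances, in which each minimized variable carries its own order. Two variables are *connected* if a chain of constraints joins them. The following is immediate from the definitions, also for mixed instances.

**Proposition II.1.**
1. A solution is minimal iff its restriction to each connected component is minimal.
2. A solution $\alpha$ is not minimal iff, for some $p\in P$ and $a<\alpha(p)$, there is a solution respecting the following *test lists*: $\{a\}$ for $p$, $\{d: d\le\alpha(x)\}$ for the other $x\in P$, $\{\alpha(x)\}$ for $x\in Q$, and $D$ for $x\in Z$.

A variable that occurs in no constraint can be handled directly, so we assume there are none.

### A. Summary of the results

Table I lists the results. The order is fixed together with the language unless stated otherwise. Equivalence and degrees refer to polynomial-time Turing reductions, and completeness to many-one reductions. Recall that $\mathsf{DP}$ consists of the intersections of an $\mathsf{NP}$ set with a $\mathsf{coNP}$ set, and that SAT–UNSAT is complete for it [13].

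**Table I.** Complexity of minimal inference

| Setting | Result | Assumption |
|---|---|---|
| Two elements, all variants | trichotomy [4] | |
| Four elements, linear order, all variants | a $\mathsf{coDP}$-complete language (Theorem III.1) | |
| Partial orders, all variants; linear orders with $Z=\emptyset$ | infinitely many degrees in $\mathsf{coNP}$; membership in $\mathsf P$ undecidable (Theorems V.1, V.2) | $\mathsf P\ne\mathsf{NP}$ |
| Linear orders, all variants | infinitely many degrees between $\mathsf{P^{NP}}$ and $\Pi_2^p$; $\Pi_2^p$-completeness undecidable (Theorems V.1, V.2) | $\mathsf{P^{NP}}\ne\Sigma_2^p$ |

## III. A four-element language

Let $T=\{(1,0,0),(0,1,0),(0,0,1)\}$ be the 1-in-3 relation. On the chain $0<1<*<e$, let $R$ consist of $T$, the triple $(*,*,*)$, and all triples over $\{0,1,e\}$ that contain $e$.

**Theorem III.1.** *In every variant, $\mathrm{Ext}(\{R\},\le)$ is $\mathsf{DP}$-complete. Membership holds even if an arbitrary partial order on the four elements is part of the input.*

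Each solution of a connected instance is either constantly $*$ or avoids $*$. Solutions of the second kind are easy to test.

**Lemma III.1.** *For any partial order, minimality of a solution $\alpha$ of a connected instance that avoids $*$ is decidable in polynomial time.*

*Proof.* Check directly whether the constant $*$ is below $\alpha$. Then take the test lists for each $p$ and $a\neq *$, and delete $*$ from them. A variable whose list contains $e$ can be given $e$, which satisfies all its constraints. What remains are 1-in-3 constraints on variables with lists inside $\{0,1\}$.

Each remaining constraint has a variable with a singleton list. This is clear if it contains $p$. Otherwise $\alpha$ maps it into $T$, so $\alpha$ takes both values $0$ and $1$ on it. At least one of these values is not above the other, and a variable with that value has a singleton list. The remaining problem is therefore an instance of 2-SAT. ∎

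*Proof of Theorem III.1.* For membership, consider each component. If it has no queried variable, it has a minimal solution extending $\sigma$. If $\sigma$ takes the value $*$ on it, the only candidate is the constant $*$, whose minimality is a $\mathsf{coNP}$ condition. Otherwise Lemma III.1 gives an $\mathsf{NP}$ condition. The conjunction of these conditions is in $\mathsf{DP}$.

For hardness, minimize all variables. By Proposition II.1(1), it suffices to prove $\mathsf{coNP}$-hardness and $\mathsf{NP}$-hardness separately.

Satisfiability of $T$-constraints is $\mathsf{NP}$-complete [14]. We may assume the instance is connected, since $T(x,a,b)\wedge T(x',a,b')$ with fresh $a,b,b'$ joins $x$ to $x'$ without restricting them. Replace $T$ by $R$ and query one variable with $*$. The constant $*$ is minimal iff the original instance is unsatisfiable.

For $\mathsf{NP}$-hardness we use the reduction for extending a set to a minimal vertex cover (see [1]). The formula $E(x,y)=R(x,x,y)\wedge R(x,y,y)$ holds of $(*,*)$, of the pairs over $\{0,1,e\}$ containing $e$, and of nothing else. Given a CNF formula with nonempty clauses, take a variable for each literal and each clause. Impose $E(\ell,\neg\ell)$ for each literal $\ell$, and $E(c,\ell)$ whenever $\ell$ occurs in clause $c$. Query every clause with $e$.

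Given a satisfying assignment, send the true literals to $0$ and everything else to $e$. This solution is minimal, because each variable with value $e$ is adjacent to one with value $0$. Conversely, in a minimal solution extending $\sigma$, every clause has a literal with value in $\{0,1\}$, since otherwise the clause could be lowered to $0$. No two such literals are complementary, so the formula is satisfiable. ∎

## IV. Padded satisfiability problems

A *clock* consists of a finite alphabet $\Delta$, an initial symbol $\square\in\Delta$, a set $H\subseteq\Delta\setminus\{\square\}$ of halting symbols, and a rule
$$\varphi:(\Delta\cup\{\#\})\times\Delta\times(\Delta\cup\{\#\})\to\Delta\setminus\{\square\}.$$
On input $k\ge1$ it runs on the cells $0,\dots,k$. Its configurations are $w_0=\square^{k+1}$ and
$$w_{i+1}(j)=\varphi\big(w_i(j-1),w_i(j),w_i(j+1)\big),$$
where $w_i(-1)=w_i(k+1)=\#$. Its *running time* $t(k)$ is the least $i$ with $w_i(0)\in H$, which we require to exist. By the usual step-by-step simulation, a Turing machine halting on each $1^k$ in space $O(k)$ and time $\tau(k)$ yields a clock with $\tau(k)\le t(k)\le (k+\tau(k))^{O(1)}$.

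Let $\mathrm{SAT}_1[t]$ be the set of pairs $(C,1^n)$ where $C$ is a Boolean circuit with inputs $\bar x=x_1,\dots,x_k$, such that $t(k)\le n$ and $\exists\bar x\,C(\bar x)$. Define $\mathrm{SAT}_2[t]$ in the same way, with further inputs $\bar y$ and the condition $\exists\bar x\,\forall\bar y\,C(\bar x,\bar y)$. In both problems $k$ counts only $\bar x$.

**Theorem IV.1.** *From a clock with running time $t$ one can compute each of the following:*

- *(a) a finite partial order and a language for which $\mathrm{Ext}$ is equivalent to $\mathrm{SAT}_1[t]$ in all variants;*
- *(b) a finite linear order and a language for which $\mathrm{Ext}$ is equivalent to $\mathrm{SAT}_1[t]$ in both variants with $Z=\emptyset$;*
- *(c) a finite linear order and a language for which $\mathrm{Ext}$ is equivalent to $\mathrm{SAT}_2[t]$ in all variants.*

*The reductions to $\mathrm{Ext}$ are many-one and query a single variable. In (a) and (b), $\mathrm{Ext}$ is in $\mathsf{NP}$.*

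The intended instances contain grids that spell out a run of the clock. If a grid is malformed, a candidate solution can mark one node so that no smaller solution exists, and the instance is trivially positive. To stop the query from suppressing these marks, each input $x_i$ gets its own grid, and its truth value is stored in every node of that grid. Querying any node then determines $x_i$. Thus every input that remains free comes with a grid that can be checked in full.

### A. The languages

*Encoding of runs.* A *label* is a triple $(a,b,c)$ in the domain of $\varphi$ in which either all or none of the entries other than $\#$ equal $\square$. It is *initial* if $b=\square$, *left* if $a=\#$, and *right* if $c=\#$. It is *final* if it is right, or if it is left and $b\in H$. The *root label* is $\rho=(\#,\square,\square)$, which is not final. Cell $j$ of $w_i$ has the label $(w_i(j-1),w_i(j),w_i(j+1))$.

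A *window* is a quadruple of labels
$$(a,b,c),\quad(b,c,d),\quad(a',b',c'),\quad(b',c',d')$$
such that $b'=\varphi(a,b,c)$, $c'=\varphi(b,c,d)$, $a'=\#$ iff $a=\#$, and $d'=\#$ iff $d=\#$.

*Values.* There is one *sort* for each label, and a further sort *gate*. Each sort has *upper* and *lower* values, and each lower value has a *flag* $f\in\{0,1\}$.

A *colour* is a pair in $\{0,1\}^2$, whose components are its *bit* and its *mark*. There are five *facts*: $\mathit{done}$, $\mathit{right}_0$, $\mathit{right}_1$, $\mathit{up}_0$, $\mathit{up}_1$. A set of facts is *legal* for a label $\lambda$ if it contains at most one $\mathit{right}$ fact and at most one $\mathit{up}$ fact, and contains $\mathit{done}$ when $\lambda$ is final.

- The upper values of sort $\lambda$ are $[\lambda,\gamma]$, where $\gamma$ is a colour.
- The lower values of sort $\lambda$ are $[\lambda,f,s,X]$, where $X$ is legal and $s$ is a colour or one of two symbols $h_1,h_2$. If $s$ is a colour, the value *shows* $s$, together with its bit and mark. For fixed $\lambda$, the values with the same $s$ form the *block* $B_s$. The blocks $B_{h_1},B_{h_2}$ are *hidden*.
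- The upper gate value is $*$. The lower gate values are $\mathit{off}$, with flag $0$, and $0,1,e$, with flag $1$.

*Relations.* Let $\Phi_1$ consist of the Horn relations $y_1\wedge y_2\to y_3$ and $\neg y$, and let $\Phi_2=\{T\}$. For $j=1,2$, the language $\Gamma_j$ has the relations below. Each argument has a prescribed sort. Every tuple is either entirely upper, or entirely lower with a common flag.

1. For each window $\theta$, the relation $\mathrm{Cell}_\theta$ has arguments $u,v,u',v'$, whose sorts are the labels of $\theta$. If the first label is initial, there is a fifth argument of sort $\rho$, the *pointer*. We call $v$ a *right neighbour* of $u$, and $v'$ one of $u'$. We call $u'$ an *up neighbour* of $u$, and $v'$ one of $v$. The upper tuples are those in which $u,v,u',v'$ have the same bit. The lower tuples are those satisfying:
   - **(C1)** If the right (up) neighbour of an argument shows mark $m$, that argument has the fact $\mathit{right}_m$ ($\mathit{up}_m$).
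   - **(C2)** $u$ has $\mathit{done}$ whenever all of the following hold: $u,v,u',v'$ show colours; $v$ has $\mathit{done}$; $u'$ has $\mathit{done}$ if the label of $u$ is left; the pointer, if present, shows mark $0$.

2. The relations $\mathrm{Link}^+$ and $\mathrm{Link}^-$ have arguments $u$ of sort $\rho$ and $y$ of sort gate. They contain all upper pairs, and the lower pairs satisfying:
   - **(L0)** With flag $0$, $u$ does not have $\mathit{done}$.
   - **(L1)** With flag $1$, $u$ does not show mark $1$. Moreover, if $u$ has $\mathit{done}$ and shows bit $\varepsilon$, then $y\in\{\varepsilon,e\}$ for $\mathrm{Link}^+$, and $y\in\{1-\varepsilon,e\}$ for $\mathrm{Link}^-$.

3. For each $W\in\Phi_j$, the relation $\mathrm{Gate}_W$ consists of $W$, the constant tuples $*$ and $\mathit{off}$, and all tuples over $\{0,1,e\}$ that contain $e$.

A variable used with two sorts makes an instance unsatisfiable, so we assume each variable has one sort. It is a *gate* or a *node* accordingly. A solution of a connected instance is either upper, or lower with a single flag.

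*Orders.* We define two linear orders $\le_1,\le_2$. Both list the sorts consecutively, and both order the gate values by $\mathit{off}<0<1<*<e$. Let $\gamma_1,\dots,\gamma_4$ be the colours. Omitting $\lambda$, the values of sort $\lambda$ are ordered by
$$\le_1:\quad B_{h_1}<B_{\gamma_1}<[\gamma_1]<\dots<B_{\gamma_4}<[\gamma_4]<B_{h_2},$$
$$\le_2:\quad B_{h_2}<B_{\gamma_4}<[\gamma_4]<\dots<B_{\gamma_1}<[\gamma_1]<B_{h_1}.$$
Inside a block the two orders agree, and $(f,X)$ precedes $(f,X')$ whenever $X\subsetneq X'$.

Let $\le_{12}$ be their intersection. Within one sort, $\le_{12}$ makes distinct upper values incomparable, makes distinct blocks incomparable, and puts exactly $B_\gamma$ strictly below $[\gamma]$. Let $\preceq$ be the partial order whose only strict comparisons are $B_\gamma\prec[\gamma]$, within each sort, and $\mathit{off},0,1\prec *$.

We analyse two settings, both allowing fixed and varying variables.

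- **Setting 1:** instances of $\Gamma_1$ with the order $\preceq$.
- **Setting 2:** mixed instances of $\Gamma_2$, where each minimized variable carries $\le_1$, $\le_2$ or $\le_{12}$.

A node is *visible* if it is minimized with respect to $\preceq$ or $\le_{12}$. A gate is *visible* if it is minimized.

### B. The minimality test

Lower solutions can be put in a normal form.

**Lemma IV.1.** *Fix a flag $f$, and give each variable a nonempty list of lower values of its sort with flag $f$. Suppose each node list is of one of these kinds:*

- *(i) it is a singleton;*
- *(ii) it contains all values with flag $f$ of some hidden block;*
- *(iii) it lies in one block and is closed under passing to legal subsets of facts.*

*Choose for each node the hidden block in case (ii), and the only available block otherwise. Give the nodes the least sets of facts that include the sets prescribed by singleton lists, include $\mathit{done}$ for final labels, and satisfy (C1) and (C2). Call the result $\beta_0$.*

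*Then $\beta_0$ is computable in polynomial time. If some solution respects the lists, then one such solution agrees with $\beta_0$ on the nodes and gives $e$ to each gate whose list contains $e$.*

*Proof.* A lower solution remains a solution if we hide any colour or, under flag $1$, change any gate to $e$. Once the blocks are chosen, (C1) and (C2) are Horn rules. So the least sets exist, are computable in polynomial time, and are contained in those of the solution. Passing to them preserves legality, (L0), (L1) and membership in the lists. ∎

An upper solution $\alpha$ is *tight* if no upper solution is below it, and *safe* if no lower solution is below it. It is minimal iff it is both. To characterize safety we use the following notions.

- A *conflict* is a node with two visible right neighbours, or two visible up neighbours, whose marks under $\alpha$ differ.
- The *done* nodes form the least set that contains the nodes with final labels and is closed under (C2). Here exactly the visible nodes show colours, namely those given by $\alpha$.
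- A node is *linked* if it occurs in a Link constraint.
- $F(\alpha)$ is a Boolean formula on the visible gates. It contains $W(\bar y)$ for each constraint $\mathrm{Gate}_W(\bar y)$ whose gates are all visible. For each $\mathrm{Link}^\pm(u,y)$ with $y$ visible and $u$ done with bit $\varepsilon$, it contains $y=\varepsilon$ (for $+$) or $y=1-\varepsilon$ (for $-$).

A done linked node is visible, since $\rho$ is not final. Call $\alpha$ *trivially safe* if it has a conflict, or if some linked node is done and some visible linked node has mark $1$.

**Lemma IV.2.** *Consider a connected instance. If $Q\neq\emptyset$ or $P=\emptyset$, every upper solution is safe. Otherwise $\alpha$ is safe iff it is trivially safe, or some linked node is done and $F(\alpha)$ is unsatisfiable.*

*Proof.* The first claim holds because a lower solution differs from $\alpha$ at every variable.

For the second, a lower solution is below $\alpha$ iff it respects certain lists. A visible node must lie in the block of its colour. The list of any other node contains a hidden block. A visible gate must lie in $\{\mathit{off},0,1\}$, and other gates are unrestricted.

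Apply Lemma IV.1 with each flag. The facts of $\beta_0$ are legal iff there is no conflict, and its nodes with $\mathit{done}$ are the done nodes. In the absence of conflicts, flag $0$ gives a solution iff no linked node is done. Flag $1$ gives one iff no visible linked node has mark $1$ and $F(\alpha)$ is satisfiable. The claim follows. ∎

### C. Lower bound

**Proposition IV.1.** *$\mathrm{SAT}_j[t]$ many-one reduces to $\mathrm{Ext}$ in Setting $j$, using instances in which all variables are visible and one is queried.*

*Proof.* Given $(C,1^n)$, check that $t(k)\le n$ by simulation, and output a fixed negative instance if this fails.

Construct a conjunction $G$ of $\Phi_j$-constraints, whose variables include $y_p^+,y_p^-$ for $1\le p\le k$, with the following property. For each $\bar\varepsilon\in\{0,1\}^k$, setting $y_p^+=\varepsilon_p$ and $y_p^-=1-\varepsilon_p$ makes $G$ unsatisfiable iff $C(\bar\varepsilon)$ holds ($j=1$), or iff $\forall\bar y\,C(\bar\varepsilon,\bar y)$ holds ($j=2$).

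For $j=1$, push negations to the inputs, describe each AND and OR by implications from its inputs to its output, and require the output of $C$ to be $0$. For $j=2$, translate $\neg C$ into 1-in-3 constraints [14] and connect the result as in Section III. In both cases every variable of $G$ is connected to some $y_p^\pm$.

For each $p$, take a grid of nodes $g_p(i,l)$ with $0\le i\le t(k)$ and $0\le l\le k$, where $g_p(i,l)$ has the label of cell $l$ of $w_i$. Put a Cell constraint on each $2\times2$ square. In every grid, the pointers of the $k$ bottom squares are the $k$ *roots* $g_1(0,0),\dots,g_k(0,0)$. Add $\mathrm{Link}^\pm(g_p(0,0),y_p^\pm)$ and the Gate constraints corresponding to $G$. Query $y_1^+$ with $*$.

The instance is connected and has polynomial size. The solutions extending $\sigma$ are the upper ones, and all are tight. They have no conflicts, since each node has at most one neighbour in each direction.

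A root can be done only if all bottom pointers of its grid have mark $0$. So if some root has mark $1$, no root is done and the solution is not safe. If all roots have mark $0$, then (C2), applied from right to left and from top to bottom, makes all roots done. The solution is then safe iff the bits of the roots make $G$ unsatisfiable. These bits can be chosen independently, which proves correctness. ∎

### D. Upper bound

We must now handle arbitrary instances. By Proposition II.1(1), we fix a connected one with $n$ variables. We treat its lower and upper solutions in turn.

**Lemma IV.3.** *The existence of a minimal lower solution extending $\sigma$ is in $\mathsf P$ in Setting 1, and in $\mathsf{NP}$ in Setting 2.*

*Proof.* In Setting 1 every lower solution is minimal. Use singleton lists for queried variables and full lists for the others. For each flag, Lemma IV.1 leaves a single candidate to check.

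In Setting 2, guess a lower solution $\alpha$ and consider the test lists for each $p$ and $a$. Upper solutions respecting them are easy to find, since their only constraints are equalities between bits.

For lower solutions, fix a flag and restrict the lists to it, discarding the case if a list becomes empty. Each node list is of a kind allowed in Lemma IV.1. Indeed, a down-set of $\le_{12}$ generated by a lower value lies in one block. A down-set of $\le_i$ either lies in $B_{h_i}$ or contains it, for $i=1,2$.

So we may fix the nodes to $\beta_0$ and give $e$ to the gates that allow it. With flag $0$ no choice remains. With flag $1$, the remaining gates have lists inside $\{0,1\}$, and links impose unary conditions on them. Each remaining 1-in-3 constraint either contains $p$ or is mapped into $T$ by $\alpha$. In the latter case it contains a gate with list $\{0\}$. As in Lemma III.1, we are left with 2-SAT. ∎

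Let a *class* be an equivalence class of nodes under the equivalence generated by the neighbour relations. Pointers play no part in this. An upper solution amounts to a bit for each class and a mark for each node. A class is *open* if it has no queried node.

A *choice* is a colouring of the visible nodes that agrees with $\sigma$ and gives one bit to all visible nodes of each class. If the class is not open, this must be the bit of its queried nodes.

**Lemma IV.4.** *One can decide in polynomial time whether some tight upper solution extends $\sigma$. If one does, the restrictions of such solutions to the visible nodes are exactly the choices.*

*Proof.* In Setting 1 all upper solutions are tight, and the claim is clear.

In Setting 2, tightness is a separate condition on each class. It can be tested by trying both bits for a competing solution and treating the nodes independently. Call a node *one-sided* if it is minimized with respect to $\le_1$ or $\le_2$.

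For a given bit, tightness forces each one-sided node to have the smaller of its two available colours. The marks of all other nodes have no effect on tightness. So it suffices to test one colouring per class and bit.

If a class contains a visible node, no upper solution below the given one can change its bit. Hence, if that class is open, both bits admit tight colourings. This proves the second claim. ∎

Safety depends only on the choice, and trivial safety only on its marks. Call a choice *plain* if all unqueried visible nodes have mark $0$. All plain choices have the same done nodes. The next lemma is the central step.

**Lemma IV.5.** *Suppose no choice is trivially safe. Let $Y$ be the set of open classes that contain a linked node which is done under plain choices. If $Y\ne\emptyset$, one can compute in polynomial time a number $k$ with $|Y|\le k<n$ and $t(k)<n$.*

*Proof.* Let $u_0$ be a done linked node in a class $K\in Y$. No node of $K$ has two distinct visible right neighbours, or two distinct visible up neighbours. Such neighbours would lie in $K$ and be unqueried, so marking just one of them would create a conflict. We call this property *uniqueness*.

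For each done node whose label is not final, fix a *reason*: a Cell constraint that derives it by (C2) from nodes derived earlier. The four main arguments of a reason are visible.

*The first row.* Put $g(0,0)=u_0$. While $g(0,l)$ is not final, let $g(0,l+1)$ be the second argument of its reason. Each new node is derived earlier than the previous one, so the process stops at some $g(0,k)$ with $1\le k<n$. By the definition of labels and windows, these nodes carry the labels of $w_0$ on input $k$. Let $z_0,\dots,z_{k-1}$ be the pointers of their reasons.

*The bound $|Y|\le k$.* The last two labels of a window are never initial, and its second label is initial only if its first is. So $z_0,\dots,z_{k-1}$ are the only pointers used in deriving $u_0$.

Suppose a done linked node $u$ in an open class is not among them. Change a plain choice by giving $u$ mark $1$. Then $u_0$ stays done, so the new choice is trivially safe, a contradiction. Hence each class in $Y$ contains some $z_l$.

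*The bound $t(k)<n$.* We construct, for each $i\le t(k)$, visible nodes $g(i,0),\dots,g(i,k)$ of $K$ with three properties. They carry the labels of $w_i$, each is a right neighbour of the preceding one, and $g(i,0)$ is done. Row $0$ has these properties.

Given row $i<t(k)$, none of $g(i,0),\dots,g(i,k-1)$ is final. By uniqueness, the second argument of the reason of $g(i,0)$ is $g(i,1)$, which is therefore done. Continuing along the row, each $g(i,l)$ with $l<k$ has a reason with main arguments
$$g(i,l),\quad g(i,l+1),\quad u'_l,\quad v'_l.$$
For $l<k-1$, both $v'_l$ and $u'_{l+1}$ are visible up neighbours of $g(i,l+1)$, so they are equal. Let row $i+1$ be $u'_0,\dots,u'_{k-1},v'_{k-1}$. The definition of windows gives it the labels of $w_{i+1}$.

Since $g(i,0)$ has a left label, (C2) shows that $g(i+1,0)$ is done and is derived before $g(i,0)$. This completes the induction. It also shows that $g(0,0),\dots,g(t(k),0)$ are distinct, so $t(k)<n$. ∎

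**Proposition IV.2.** *In Setting $j$, $\mathrm{Ext}$ Turing reduces to $\mathrm{SAT}_j[t]$ in polynomial time. In Setting 1 it belongs to $\mathsf{NP}$.*

*Proof.* The problem $\mathrm{SAT}_2[t]$ is $\mathsf{coNP}$-hard already for $k=1$, so in Setting 2 we may ask $\mathsf{NP}$ questions. Lemma IV.3 therefore deals with lower solutions. By Lemmas IV.2 and IV.4, it remains to decide whether some choice is safe when $Q=\emptyset\ne P$.

If some choice is trivially safe, then so is one that gives mark $1$ to at most one unqueried node. Keep the mark $1$ involved in the conflict, or the mark of the linked node, and reset the other unqueried marks to $0$. Resetting marks can only add done nodes. So we can test in polynomial time for a trivially safe choice, and accept if there is one.

Suppose there is none. Resetting marks can only add done nodes and conjuncts of $F$, so it suffices to consider plain choices. If no linked node is done, none is safe. Otherwise we must decide whether some assignment of bits to the classes in $Y$ makes $F$ unsatisfiable.

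If $Y=\emptyset$, this is one Horn satisfiability test or one $\mathsf{NP}$ question. If $Y\neq\emptyset$, take $k$ from Lemma IV.5, and represent the bits by $k$ circuit inputs, some possibly unused.

- For $j=1$, $F$ is Horn, so we can build a polynomial-size circuit $C$ that tests its unsatisfiability.
- For $j=2$, let $C(\bar x,\bar y)$ say that $\bar y$ falsifies $F$.

As $t(k)<n$, the single query $(C,1^n)$ gives the answer.

Finally, in Setting 1 lower solutions are minimal, upper solutions are tight, and Lemma IV.2 is a polynomial-time test. So $\mathrm{Ext}$ is in $\mathsf{NP}$. ∎

### E. Passing to linear orders

Let $\Gamma$ be a language on $D$, and let $\le_1,\dots,\le_r$ be linear orders on $D$. For nonempty $J\subseteq\{1,\dots,r\}$, write $\le_J$ for the intersection of the $\le_i$ with $i\in J$.

Order $D\times\{1,\dots,r\}$ linearly, first by the *index* $i$ and then by $\le_i$. Obtain $\Gamma^*$ from $\Gamma$ by replacing each entry $d$ of each tuple with the *group* of entries $(d,1),\dots,(d,r)$.

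**Lemma IV.6.**
1. *$\mathrm{Ext}$ for $\Gamma$, with all variables minimized under $\le_{\{1,\dots,r\}}$, many-one reduces to $\mathrm{Ext}$ for $\Gamma^*$ with $Z=Q=\emptyset$. The number of queried variables is preserved.*
2. *$\mathrm{Ext}$ for $\Gamma^*$ many-one reduces to $\mathrm{Ext}$ for mixed instances of $\Gamma$ with orders $\le_J$. If $Z=\emptyset$, only $J=\{1,\dots,r\}$ occurs.*

*Proof.* For (1), replace each variable by $r$ copies and put its query on the first copy.

For (2), the instance is negative if a variable is used with two indices, so assume this does not happen. Merge variables that occur in a common group of a constraint, and close transitively. Each merged set contains variables of every index, and in any solution they share their first component.

Make the merged variable fixed if the set meets $Q$. Otherwise let $J$ be the set of indices of its members in $P$. Minimize it under $\le_J$ if $J\ne\emptyset$, and let it vary if $J=\emptyset$. Transfer the query, rejecting if it is contradictory or uses a wrong index. Solutions correspond bijectively, and the relation "below" is preserved in both directions. ∎

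*Proof of Theorem IV.1.* Part (a) is Propositions IV.1 and IV.2 for Setting 1. For (b), apply Lemma IV.6 to $\Gamma_1$ and all linear extensions of $\preceq$, whose intersection is $\preceq$ [5]. Instances with $Z=\emptyset$ then reduce to Setting 1. For (c), apply the lemma to $\Gamma_2$ and $\le_1,\le_2$. All instances then reduce to Setting 2. In both cases the lower bound follows from Proposition IV.1 and Lemma IV.6(1). ∎

## V. Intermediate problems and undecidability

We now choose the clock. The cases (a), (b) and (c) refer to the orders and variants of Theorem IV.1.

**Theorem V.1.** *If $\mathsf P\ne\mathsf{NP}$, then in cases (a) and (b) there are infinitely many pairwise inequivalent minimal inference problems that lie in $\mathsf{coNP}$ and are neither in $\mathsf P$ nor $\mathsf{coNP}$-hard. If $\mathsf{P^{NP}}\ne\Sigma_2^p$, then in case (c) there are infinitely many pairwise inequivalent ones that are neither in $\mathsf{P^{NP}}$ nor $\Pi_2^p$-hard.*

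**Theorem V.2.** *In cases (a) and (b), one can compute from a Turing machine $N$ an order and a language whose minimal inference problem is in $\mathsf P$ if $N$ halts, and $\mathsf{coNP}$-complete otherwise. In case (c) the same holds with $\mathsf{P^{NP}}$ and $\Pi_2^p$-complete.*

Thus tractability is undecidable in cases (a) and (b) unless $\mathsf P=\mathsf{NP}$. In case (c), $\Pi_2^p$-completeness is undecidable unless $\mathsf{P^{NP}}=\Sigma_2^p$.

Fix $j\in\{1,2\}$, and let $\mathcal C_1=\mathsf P$ and $\mathcal C_2=\mathsf{P^{NP}}$. When $j=2$, all Turing reductions below may also use an $\mathsf{NP}$ oracle. Call a set $S$ of positive integers *simple* if $k\in S$ is decidable in time $k^{O(1)}$ and space $O(k)$.

Let $L_S$ be the unpadded version of $\mathrm{SAT}_j$, restricted to circuits with $k\in S$. If $S$ is finite, then $L_S\in\mathcal C_j$, by enumerating $\bar x$.

For simple $S$, take the clock of a machine that tests $k\in S$ and counts to $2^k$ if the test fails. Its running time $t$ is polynomial on $S$ and at least $2^k$ elsewhere. Padding gives a many-one reduction from $L_S$ to $\mathrm{SAT}_j[t]$. Conversely, $\mathrm{SAT}_j[t]$ reduces to $L_S$: when $k\notin S$ and $t(k)\le n$, we can enumerate all $2^k\le n$ values of $\bar x$. So Theorem IV.1 realizes every such $L_S$.

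*Proof of Theorem V.2.* Let $S$ be the set of $k$ such that $N$ does not halt within $k$ steps. This set is simple, and the clock is computable from $N$. If $N$ halts, $S$ is finite. Otherwise $L_S$ is complete for $\mathsf{NP}$ ($j=1$) or $\Sigma_2^p$ ($j=2$). ∎

**Lemma V.1.** *If $S$ is simple and $L_S\notin\mathcal C_j$, there is a simple $S'\subseteq S$ such that $L_{S'}\notin\mathcal C_j$ and $L_S$ does not reduce to $L_{S'}$.*

*Proof.* We use delayed diagonalization [10]. Enumerate the polynomially clocked oracle machines $M_0,M_1,\dots$, with an additional $\mathsf{NP}$ oracle if $j=2$. Requirement $2i$ says that $M_i$ with the empty oracle does not decide $L_{S'}$. Requirement $2i+1$ says that $M_i$ with oracle $L_{S'}$ does not decide $L_S$.

Put $q(1)=0$ and $S'=\{k\in S: q(k)\text{ is even}\}$. To define $q(k+1)$, run $k$ steps of a fixed exhaustive search for an input witnessing requirement $q(k)$. The search answers questions about circuits by brute force, and uses unary oracle calls to $S$ and $S'$. Put $q(k+1)=q(k)+1$ if it succeeds, and $q(k+1)=q(k)$ otherwise.

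The calls concern only numbers up to $k$, so the definition is not circular. Storing the increments of $q$ takes $k$ bits, so $S'$ is simple.

Suppose $q$ is eventually constant. Then the corresponding requirement fails. If the final value is even, $L_{S'}\in\mathcal C_j$ and $S\setminus S'$ is finite. If it is odd, $S'$ is finite and $L_S$ reduces to $L_{S'}$. Either way $L_S\in\mathcal C_j$, a contradiction. So $q$ is unbounded and all requirements hold. ∎

*Proof of Theorem V.1.* Let $S_0$ contain all positive integers. By assumption $L_{S_0}\notin\mathcal C_j$. Iterating Lemma V.1 gives simple sets $S_0\supseteq S_1\supseteq\cdots$ such that the problems $L_{S_i}$ lie outside $\mathcal C_j$ and have strictly decreasing degrees. Realize those with $i\ge1$ by Theorem IV.1 and take complements. ∎

## VI. Conclusion

The Boolean trichotomy for minimal inference breaks down on four elements. On arbitrary finite domains, under the stated assumptions, no finite list of degrees covers all languages in any of the four variants, and no algorithm determines the complexity of a given language. Theorems V.1 and V.2 also hold for single-literal queries, since the lower bounds query only one variable.

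Three questions remain open. For linear orders with varying variables, our intermediate problems lie above $\mathsf{P^{NP}}$, so the polynomial-time cases might still have a decidable description. When the order is part of the input, as in [16], Theorem III.1 applies but we do not know whether infinitely many degrees occur. Finally, the domains in Section IV depend on the clock, and we do not know the least domain size at which intermediate problems appear.

## References

[1] E. Boros, V. Gurvich and P. L. Hammer. Dual subimplicants of positive Boolean functions. *Optimization Methods and Software* 10, 1998.

[2] L. Bozzelli and D. Pearce. On the complexity of Temporal Equilibrium Logic. *LICS*, 2015.

[3] A. Bulatov. A dichotomy theorem for nonuniform CSPs. *FOCS*, 2017.

[4] A. Durand, M. Hermann and G. Nordh. Trichotomies in the complexity of minimal inference. *Theory of Computing Systems* 50(3), 2012.

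[5] B. Dushnik and E. W. Miller. Partially ordered sets. *American Journal of Mathematics* 63, 1941.

[6] T. Eiter and G. Gottlob. Propositional circumscription and extended closed-world reasoning are $\Pi_2^P$-complete. *Theoretical Computer Science* 114(2), 1993.

[7] T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. *SIAM Journal on Computing* 28(1), 1998.

[8] P. Jonsson, V. Lagerkvist and G. Nordh. Constructing NP-intermediate problems by blowing holes with parameters of various properties. *Theoretical Computer Science* 581, 2015.

[9] L. M. Kirousis and P. G. Kolaitis. A dichotomy in the complexity of propositional circumscription. *Theory of Computing Systems* 37(6), 2004.

[10] R. E. Ladner. On the structure of polynomial time reducibility. *Journal of the ACM* 22(1), 1975.

[11] J. McCarthy. Circumscription: a form of non-monotonic reasoning. *Artificial Intelligence* 13, 1980.

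[12] G. Nordh and P. Jonsson. An algebraic approach to the complexity of propositional circumscription. *LICS*, 2004.

[13] C. H. Papadimitriou and M. Yannakakis. The complexity of facets (and some facets of complexity). *Journal of Computer and System Sciences* 28(2), 1984.

[14] T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.

[15] M. Wrona. Minimal inference problem over finite domains: the landscape of complexity. *LPNMR*, 2017.

[16] M. Wrona. The complexity of minimal inference problem for conservative constraint languages. *ACM Transactions on Computational Logic* 20(2), 2019. Preliminary version in *LICS*, 2017.

[17] D. Zhuk. A proof of the CSP dichotomy conjecture. *Journal of the ACM* 67(5), 2020.

[18] D. Zhuk and B. Martin. QCSP monsters and the demise of the Chen conjecture. *Journal of the ACM* 69(5), 2022.
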